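# Static perfect fluid stars with an exterior BTZ metric as minimizers of the mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study perfect fluids in $2+1$ dimensions with a negative cosmological constant, for any causal barotropic equation of state whose stars have a surface. We obtain a sharp lower bound for the BTZ mass $M$ in terms of the baryon number and the proper energy. The fluid need not be static or symmetric: the bound holds on every maximal slice with the topology of a disc, and more generally whenever the extrinsic curvature has $\det k\le0$. It follows that static stars with $M\le0$ are the unique states of least mass for their baryon number. The other stars below the maximum mass are strict minima inside an explicit potential well. The barrier of this well is exactly the mass of the second, more compact star of equal baryon number. We deduce a nonlinear stability estimate and, in circular symmetry, a criterion that excludes trapped circles at all times.

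## I. Introduction

A negative cosmological constant allows both black holes [1] and finite fluid bodies in hydrostatic equilibrium [2] in $2+1$ dimensions. García and Campuzano integrated the static circularly symmetric equations [3]. Cruz, Olivares and Villanueva matched these interiors to a BTZ exterior, established their regularity at the origin and gave an exact example [4]. Cataldo added rigid rotation [5]. Gundlach and Bourg then classified the rigidly rotating stars for a general barotropic equation of state [6]. They found two branches and conjectured that the less compact one is stable and the more compact one unstable. The evidence is numerical and circularly symmetric [7,8]. Feng examined linear radial pulsations of homogeneous stars and found no instability for $M\le0$ [9]. For data without symmetry there are positive energy theorems [10], but their bounds do not involve the amount of matter present.

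In $3+1$ dimensions it is classical that a static star extremizes the mass at fixed baryon number [11]. Linear radial stability is governed by a turning point principle [12], and small hard stars are local minima among spherical configurations [13].

Our purpose is to determine the variational character of the $2+1$ static stars globally, allowing the competing configurations to move, rotate and have any shape. We prove

$$M\ge\Phi(B,U),$$

where $B$ is the baryon number, $U$ is the proper energy and $\Phi$ is given by quadratures of the equation of state. At fixed $B$, the critical points of $\Phi$ are exactly the static stars. This identifies the stars that are absolute ground states and gives the exact energy barrier protecting the less compact branch. It also proves, in an energetic sense, the static case of the conjecture of [6] for stars with a surface. The main geometric input is a version of Topping's isoperimetric inequality [14].

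In Sec. II we describe the static stars and construct $\Phi$. In Sec. III we derive two estimates valid without symmetry, and in Sec. IV we combine them into the mass inequality. Sec. V treats time evolution. In Sec. VI we apply the results to the exact solution of [4].

## II. Static circularly symmetric stars

We use the conventions of [4] and measure lengths in units of $\ell=(-\Lambda)^{-1/2}$. We write $\rho,p$ for $\pi\ell^2\rho,\pi\ell^2p$, so that the Einstein tensor equals $T_{\alpha\beta}+g_{\alpha\beta}$. Anti-de Sitter space has $M=-1$.

The equation of state is given in terms of the chemical potential $\mu$ by

$$p=P(\mu),\qquad n=P'(\mu),\qquad \rho=\mu n-P,$$

where $n$ is the baryon density. We assume throughout:

> $P$ is continuous, vanishes for $0\le\mu\le1$, is positive and $C^1$ for $\mu>1$, and is a convex function of $\mu^2$.

Since $dp/d\rho=n\,d\mu/(\mu\,dn)$, the last condition is causality, $dp/d\rho\le1$. The vanishing of $P$ at a positive value of $\mu$, normalized to 1, means that static stars have a surface. The density need not vanish there.

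These assumptions make $P/\mu^2$ non-decreasing and $n$ strictly increasing. From $d\rho=\mu\,dn$ and $d(\rho/n)=P\,dn/n^2$, both $\rho$ and $\rho/n$ increase strictly. Also $\rho/n\to1$ as $\mu\to1$.

### A. The area coordinate

A circularly symmetric metric on a disc can be written as $da^2/r^2+r^2d\theta^2$, where $2\pi a$ is the enclosed area. Let $K$ be its Gauss curvature, let $\sigma=K+1$, and let $G$ be the derivative of $r$ with respect to proper distance. Then

$$\frac{d(r^2)}{da}=2G,\qquad \frac{dG}{da}=1-\sigma,\qquad r(0)=0,\quad G(0)=1. \tag{1}$$

Differentiation verifies the identity

$$r^2-G^2=2\int_0^a a'\sigma\,da'-\Big(1-\int_0^a\sigma\,da'\Big)^2. \tag{2}$$

For time-symmetric data $\sigma=\rho$, and outside the matter $r^2-G^2=M$.

In a static star the lapse obeys $dN/dr=r/G$ and $G=(1+p)N$ [3,4], and $N\mu$ is constant. The first equation reads $dN/da=1$. Hence, for constants $\lambda>\nu>0$,

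$$N=\nu+a,\qquad \mu(a)=\frac{\lambda}{\nu+a}. \tag{3}$$

For arbitrary $\lambda>\nu>0$ we call (3) a *profile*, with vacuum where $\mu\le1$. Through (1), a profile defines time-symmetric data as long as $r^2$ stays positive. Let $z=\lambda/\nu$ be its central chemical potential, and put

$$I(z)=\int_1^z\frac{n\,d\mu}{\mu^2}=\frac{P(z)}{z^2}+2\int_1^z\frac{P\,d\mu}{\mu^3}.$$

Using $(P/\mu)'=\rho/\mu^2$, we find the baryon number, the proper energy and an auxiliary integral:

$$B=\int n\,da=\lambda I(z),\qquad U=\int\rho\,da=\nu P(z), \tag{4}$$

$$\Pi(\lambda,\nu)=\int(\nu+a)P\,da=\lambda^2\int_1^z\frac{P\,d\mu}{\mu^3}=\frac{\lambda B-\nu U}{2}. \tag{5}$$

One checks that $\partial_\lambda\Pi=B$ and $\partial_\nu\Pi=-U$. Since $(\nu+a)\rho=\lambda n-(\nu+a)P$, the mass (2) of the profile is

$$\Phi=2\int a\rho\,da-(1-U)^2=2\lambda B-2\Pi-2\nu U-(1-U)^2. \tag{6}$$

The monotonicity of $P/\mu^2$ gives

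$$I(z)\le(1+2\ln z)\frac{P(z)}{z^2},\qquad I(z)\to\infty\ \text{ as } z\to\infty. \tag{7}$$

### B. The two branches

Both $G$ and $(1+p)N$ have derivative $1-\rho$. A profile is therefore static exactly when they agree at the centre, that is, when $\nu=1/(1+P(z))=1-U$. The static stars have

$$B_*(z)=\frac{zI}{1+P},\qquad M_*(z)=\lambda^2\Big(2\int_1^z\frac{P\,d\mu}{\mu^3}-\frac1{z^2}\Big),\qquad\lambda=\frac z{1+P}.$$

The two-branch structure of this family is due to [6]. We derive it here because we need the derivatives

$$\frac{dM_*}{dz}=2\lambda\frac{dB_*}{dz}=\frac{2\Delta}{z(1+P)},\qquad \Delta=1-(\rho(z)-1)M_*. \tag{8}$$

The bracket in $M_*$ increases and changes sign at a single point $z_0$. For $z\le z_0$ we have $-1<M_*\le0$, so $\Delta>0$.

For $z>z_0$, the function $f=\Delta/M_*=1/M_*+1-\rho$ satisfies $df=-cf\,dz-d\rho$, with $c=2/[z(1+P)M_*]$. Thus $f\exp\int c\,dz$ decreases strictly, and $\Delta$ has at most one zero. It does have one, because $B_*\to0$ both as $z\to1$ and, by (7), as $z\to\infty$.

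Call this zero $z_m$, and put $B_0=B_*(z_0)$ and $B_m=B_*(z_m)$, so that $B_0<B_m$. For each $0<B<B_m$ there are exactly two stars, with $z_-<z_m<z_+$. We call them the *dilute* and the *compact* star, and label their quantities by $-$ and $+$. By (8), a star of central density $\rho_c$ is dilute precisely when

$$(\rho_c-1)M<1. \tag{9}$$

Moreover $M_-(B)\le0$ precisely when $B\le B_0$. If $p_+$ is the central pressure of the compact star, then $1-U_+=1/(1+p_+)$.

### C. The function $\Phi(B,U)$

Fix $B>0$ and consider all profiles with this baryon number. They have

$$\lambda=\frac{B}{I(z)},\qquad\nu=\frac{B}{zI(z)},\qquad U=B\,\frac{P(z)}{zI(z)}. \tag{10}$$

The ratio $U/B$ is the average of the increasing function $\rho/n$ over $(1,z)$ with weight $n/\mu^2$. Therefore $dU/dz>0$, and by (7) $U$ runs from $B$ to $\infty$. Equations (6) and (10) thus define a function $\Phi(B,U)$ for $U>B$. From the derivatives of $\Pi$,

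$$\frac{\partial\Phi}{\partial U}=2(1-U-\nu)=2\Big(1-\frac{B}{B_*(z)}\Big). \tag{11}$$

We define $\Phi(B,B)\in(-\infty,\infty]$ as the monotone limit $U\downarrow B$. Equation (11) determines the shape of $\Phi(B,\cdot)$.

* If $B<B_m$, it decreases strictly to $M_-(B)$ at $U_-$, increases strictly to $M_+(B)$ at $U_+<1$, and decreases strictly afterwards. Its second derivative at $U_-$ is positive, because $B_*'(z_-)>0$.
* If $B\ge B_m$, it decreases strictly.
* If $B<1$, then $\Phi(B,1)=2\int a\rho\,da>0$.

## III. Slices without symmetry

Consider initial data on a closed disc $\Sigma$, with metric $g$, extrinsic curvature $k$, unit normal $\eta$ and fluid velocity $u$. We assume $g=e^{2\phi}|dx|^2$ on the unit disc with $\phi\in W^{2,q}$ for some $q>2$. This allows jumps in the density. We call $\Sigma$ **admissible** if:

1. $\det k\le0$;
2. near its boundary, $\Sigma$ is a slice of a BTZ spacetime of mass $M$ and spin $J$, and $\partial\Sigma$ is a symmetry circle $r=r_b$ on which $\nabla r$ is spacelike and points outwards.

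The first condition holds on every maximal slice, where $\det k=-|k|^2/2$. It also holds on the polar slices used in [7]. No symmetry is imposed on the interior.

Write $W=-u\cdot\eta$, $D=nW$ and $E=T(\eta,\eta)$. Let $d\mathcal A$ be the area element divided by $2\pi$. The Hamiltonian constraint is

$$\sigma:=K+1=E-\det k\ge E,$$

and we define

$$B=\int_\Sigma D\,d\mathcal A,\qquad U=\int_\Sigma\sigma\,d\mathcal A,\qquad a_b=\int_\Sigma d\mathcal A.$$

We always assume $B>0$. Let $2\pi G_b$ be the total geodesic curvature of $\partial\Sigma$. The Gauss–Bonnet theorem gives $G_b=1+a_b-U$.

The geodesic curvature of $\partial\Sigma$ is $e(r)/r$, where $e$ is the outward unit conormal. Both $e$ and $\nabla r$ are spacelike vectors in the Lorentzian plane normal to the circle, so $e(r)\ge|\nabla r|$. Since $|\nabla r|^2=r^2-M+J^2/4r^2$, we obtain

$$G_b>0,\qquad M\ge r_b^2-G_b^2, \tag{12}$$

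with equality only if $J=0$.

### A. A pointwise estimate for the fluid

The following inequality is a nonlinear form of the relation between causality and the information current studied in [15]. Convexity in $\mu^2$ means that, for every $\mu'\ge0$,

$$P(\mu')-P(\mu)\ge\frac{n}{2\mu}(\mu'^2-\mu^2). \tag{13}$$

Let $\xi$ be any future unit timelike vector, put $\cosh\chi=-u\cdot\xi$, and define

$$Z=n(\mu\cosh\chi-\mu')\,u+\big(P(\mu')-P(\mu)\big)\,\xi.$$

In a timelike plane containing $u$ and $\xi$, take null vectors $l_\pm$ with $-u\cdot l_\pm=1$ and $-\xi\cdot l_\pm=e^{\pm\chi}$. By (13),

$$-Z\cdot l_\pm\ge\frac{n e^{\pm\chi}}{2\mu}\big(\mu'-\mu e^{\mp\chi}\big)^2\ge0.$$

So $Z$ is future causal or zero, and $-Z\cdot\eta\ge0$. Written out, this is

$$T(\eta,\xi)-\mu'D+P(\mu')(-\eta\cdot\xi)\ge0. \tag{14}$$

For $\xi=\eta$, inserting (13) into $E=n\mu W^2-P(\mu)$ gives the stronger form

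$$E-\mu'D+P(\mu')\ge\frac n{2\mu}(\mu W-\mu')^2+\frac{\rho+p}{2}(W^2-1). \tag{15}$$

In vacuum the left side of (15) equals $P(\mu')\ge0$, and (14) holds too. Taking $\mu'=1$ shows that $\sigma\ge D$, and hence $U\ge B$.

### B. An isoperimetric estimate

We need a substitute for (2). For $C^2$ metrics, Topping's inequality [14] says that $r_b^2-G_b^2$ is at least the right side of (2), with $\sigma$ replaced by its decreasing rearrangement. We also need a remainder term, the equality case, lower regularity and a further bound on $U$, so we give a separate derivation. It follows the level set method of Bandle [16], applied to a conformal hyperbolic metric with the same boundary values. Bär has used that comparison metric to bound the total geodesic curvature [17].

We rely on two published results.

* **Bol's inequality** [18, Thm. 2.2.1]. A Jordan domain of curvature $-1$, with length $L$ and area $A$, satisfies $L^2\ge4\pi A+A^2$. This extends to any finite union of domains in a hyperbolic disc, by filling holes and using the subadditivity of $\sqrt{4\pi A+A^2}$.
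* **The Morse–Sard theorem** [19]. The critical values of a $W^{2,q}$ function of two variables, $q>2$, form a null set.

*The comparison metric.* Let $\phi_0\in W^{2,q}$ solve the monotone Dirichlet problem $\Delta\phi_0=e^{2\phi_0}$, with $\phi_0=\phi$ on the boundary. Then $g_0=e^{2\phi_0}|dx|^2$ has curvature $-1$. The $C^1$ function $w=\phi-\phi_0$ satisfies

$$-\Delta_gw=\sigma-1+e^{-2w},\qquad w|_{\partial\Sigma}=0.$$

Since $\sigma\ge0$ and $\sigma\not\equiv0$, the strong maximum principle gives $w>0$ in the interior. Define

$$\hat a(x)=\mathcal A\{w>w(x)\}+\mathcal A\{x':w(x')=w(x),\ x_1'<x_1\}.$$

The second term only breaks ties on level sets of positive area. The map $\hat a$ carries $d\mathcal A$ to Lebesgue measure on $[0,a_b]$. Also $w=\tau(\hat a)$ almost everywhere, where $\tau$ is the decreasing rearrangement of $w$. As $w$ is Lipschitz and vanishes on the boundary, $\tau$ is locally Lipschitz on $(0,a_b]$, with $\tau(a_b)=0$. Put

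$$\alpha(a)=\int_0^ae^{-2\tau}da',\qquad m(a)=\int_{\hat a<a}\sigma\,d\mathcal A,$$

$$\hat G=1+a-m,\qquad F=m-a+\alpha,\qquad Q=e^{2\tau}(2\alpha+\alpha^2).$$

Here $2\pi\alpha$ is the $g_0$-area of $\{\hat a<a\}$. We have $\hat G(0)=1$, $\hat G(a_b)=G_b$, $Q(0)=0$, and $Q>0$ for $a>0$.

*The differential inequality.* The Laplacian of $w$ vanishes almost everywhere on each level set, so

$$F(a)=-\int_{w>\tau(a)}\Delta_gw\,d\mathcal A.$$

At a regular value this equals $\frac1{2\pi}\oint|\nabla w|\,dl$. Regular values are dense, so $F\ge0$ everywhere.

For almost every $a$, either $\tau'(a)=0$ or $\tau(a)$ is a regular value. In the second case the coarea formula gives $-1/\tau'=\frac1{2\pi}\oint dl/|\nabla w|$. The Cauchy–Schwarz inequality then yields $F\ge-\tau'(L/2\pi)^2$, where $L$ is the $g$-length of the level set. Its $g_0$-length is $L_0=e^{-\tau}L$, and Bol's inequality says

$$\delta(\tau):=(L_0/2\pi)^2-2\alpha-\alpha^2\ge0.$$

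In both cases, therefore, $F\ge-\tau'(Q+e^{2\tau}\delta)$, where the right side is read as zero if $\tau'=0$. Since $Q'=2\tau'Q+2(1+\alpha)$ and $\hat G=1+\alpha-F$,

$$Q'-2\hat G=2(F+\tau'Q)\ge-2\tau'e^{2\tau}\delta\ge0. \tag{16}$$

Bol's inequality for the whole disc, obtained by exhaustion, gives $\delta_b:=r_b^2-Q(a_b)\ge0$. We integrate (16) and use

$$2\int_0^{a_b}\hat G\,da-G_b^2=2\int_\Sigma\hat a\,\sigma\,d\mathcal A-(1-U)^2.$$

The result is

$$\mathcal D:=r_b^2-G_b^2-2\int_\Sigma\hat a\,\sigma\,d\mathcal A+(1-U)^2\ \ge\ \delta_b+2\int_0^{\max w}e^{2\tau}\delta(\tau)\,d\tau\ \ge\ 0. \tag{17}$$

*A bound on $U$.* Suppose $M\le0$. By (12), $Q-\hat G^2\le0$ at $a_b$. By (16), $(Q-\hat G^2)'\ge2\hat Gm'\ge0$ wherever $\hat G\ge0$. If $\hat G$ had a last zero, we would get $Q\le0$ there, which is impossible. Hence $\hat G>0$ and $Q\le\hat G^2$ throughout.

It follows that $(\sqrt Q)'\ge\hat G/\sqrt Q\ge1$, strictly so near $a=0$. Thus $G_b\ge\sqrt{Q(a_b)}>a_b$. By Gauss–Bonnet we have shown

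$$M\le0\quad\Longrightarrow\quad U<1. \tag{18}$$

*The equality case.* Suppose that $\mathcal D=0$ and that $\sigma$ is a non-increasing function of $\hat a$. Then $F=-\tau'Q$ almost everywhere.

We first show that $F>0$ on $(0,a_b)$. Suppose $F(a_0)=0$. Since $F\ge0$, the left limit of $F'=\sigma-1+e^{-2\tau}$ at $a_0$ is non-positive. For $a>a_0$ this gives

$$F'\le2\big(\tau(a_0)-\tau\big),\qquad\big(\tau(a_0)-\tau\big)'=F/Q.$$

By Gronwall's inequality $\tau$ is constant on $[a_0,a_b]$. This contradicts $\tau(a_0)>0=\tau(a_b)$.

So $\tau$ is $C^1$ on $(0,a_b)$ with $\tau'<0$, and $\hat a=\tau^{-1}(w)$ is continuous. On almost every level set, equality holds in both the Bol and the Cauchy–Schwarz inequalities. There $|\nabla w|_g=F/\sqrt Q$, and so $|\nabla\hat a|_g=\sqrt Q$.

Define $s\ge0$ by $\cosh s=1+\alpha(\hat a)$. Then $|\nabla s|_{g_0}=1$ wherever $0<w<\max w$. Hence $s\le d$, where $d$ is the $g_0$-distance from a maximum point of $w$. In particular, that point is at distance at least $s_b=s|_{\partial\Sigma}$ from the boundary.

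For $t\le s_b$, the set $\{d<t\}$ is an embedded hyperbolic disc, because $(\Sigma,g_0)$ develops into the hyperbolic plane. Its $g_0$-area is $2\pi(\cosh t-1)$, which is also the area of $\{s<t\}$. Therefore $s=d$. Thus $g=e^{2w}g_0$ is circularly symmetric, and $\hat a$ is its area coordinate.

## IV. The mass inequality

Take any $\lambda>\nu>0$, and transplant the profile (3) to $\Sigma$ by setting $\hat N=\nu+\hat a$ and $\hat\mu=\lambda/\hat N$. The map $\hat a$ preserves measure, so the definitions of $\mathcal D$ and $\Pi$ give the identity

$$\begin{aligned}M-\big[2\lambda B-2\Pi(\lambda,\nu)-2\nu U-(1-U)^2\big]={}&(M-r_b^2+G_b^2)+\mathcal D\\&+2\int_\Sigma\hat N\big[\sigma-\hat\mu D+P(\hat\mu)\big]d\mathcal A\\&+2\int_{a_b}^\infty(\nu+a)P(\mu(a))\,da.\end{aligned}\tag{19}$$

Here $B$ and $U$ are those of $\Sigma$. All four terms on the right are non-negative, by (12), (17) and (15).

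Choose the profile (10) with the same baryon number as $\Sigma$, and call its proper energy $U'$. The bracket on the left of (19) is then

$$\Phi(B,U')+2\nu(U'-U)+(1-U')^2-(1-U)^2. \tag{20}$$

If $U>B$ we take $U'=U$. If $U=B$ we let $U'\downarrow B$. In both cases $M\ge\Phi(B,U)$.

Suppose that equality holds, with $U>B$. Then every term on the right of (19) vanishes, so $J=0$, $\det k=0$ and $a_b\ge\lambda-\nu$. By (15), the fluid has $W=1$ and $\mu=\hat\mu$ where $n>0$, while $\hat\mu\le1$ where $n=0$. Thus $\sigma=\rho$ is a non-increasing function of $\hat a$, and the equality case of Sec. III B applies. We have proved the following.

> **Theorem 1.** Every admissible disc satisfies
> $$M\ge\Phi(B,U).$$
> If $U>B$ and equality holds, then $J=0$ and $\det k=0$, the fluid is at rest, and the metric and density are those of the circular profile (10). On a maximal slice, $k=0$.

The profiles attain the bound whenever they define initial data. This includes all $B<U\le1$, since then $G\ge1+a-U>0$ for $a>0$. We now draw the consequences for the static stars.

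*The well.* Let $B<B_m$. By Theorem 1 and the shape of $\Phi$, the condition $U\le U_+$ implies $M\ge M_-$, and $U=U_+$ implies $M\ge M_+$.

*Absolute minima.* Suppose $M\le0$. Then $B\le U<1$ by (18). If $B\ge B_m$, or if $B<B_m$ and $U\ge U_+$, then $\Phi(B,U)>\Phi(B,1)>0$, which contradicts Theorem 1. So the disc lies in the well and $0\ge M\ge M_-(B)$. This forces $B\le B_0$.

For $B>B_0$ we conclude that $M>0$, and this cannot be improved. To see it, choose a state with $\rho_1>1$ and $2n_1/(\rho_1-1)<B$. Such a state exists because $\rho/n\to\infty$, by (7) and (10). Solving (1) with $\sigma=\rho_1$ gives part of a round sphere, on which

$$r^2-G^2=\frac{1-\rho_1G^2}{\rho_1-1}.$$

End the matter when $G$ is slightly above $-\rho_1^{-1/2}$, and continue with vacuum until $G>0$. The mass is then positive and as small as we wish, and the baryon number is less than $B$.

The missing baryons can be inserted at the equator $G=0$. Use triple layers of matter, vacuum and matter, in which $G$ runs through $0,-\epsilon,\epsilon,0$ with $\epsilon$ small. Each triple layer returns $r$ and $G$ to their previous values and adds the baryon number $2\epsilon n_1/(\rho_1-1)$.

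*The barrier.* For a simple closed curve bounding $\Omega\subset\Sigma$, with geodesic curvature $\kappa$, Gauss–Bonnet gives

$$\frac1{2\pi}\oint\kappa\,dl=1+\mathcal A(\Omega)-\int_\Omega\sigma\,d\mathcal A>1-U. \tag{21}$$

A disc with a *throat*, meaning a simple closed geodesic, therefore has $U>1$. Consider a path of admissible discs with fixed $B<B_m$ and continuous $U$, leading from the dilute star to a throat. It must cross $U=U_+$, and there $M\ge M_+$.

The profiles (10) provide such a path on which $M\le M_+$. Indeed, as $z\to\infty$ we have $\lambda\to0$ and $U\to\infty$, so the surface value $G=1+\lambda-\nu-U$ becomes negative. There is thus a first $z$ at which $\min G=0$. Up to that value the profiles define admissible discs, and the last one has a throat.

> **Theorem 2.**
> (i) If $B\le B_0$, every admissible disc has $M\ge M_-(B)$. If $B>B_0$, the infimum of $M$ is $0$ and is not attained.
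>
> (ii) If $B<B_m$, every admissible disc with $U\le U_+(B)$ has $M\ge M_-(B)$.
>
> (iii) If $B<B_m$, the least possible maximum of $M$ along a path from the dilute star to a throat is exactly $M_+(B)$.
>
> Equality in (i) or (ii) holds only for the dilute star, in the sense of Theorem 1. No static star with $z\ge z_m$ is a local minimum of $M$ at fixed $B$.

The last sentence follows from (11), since the neighbouring profiles with larger $U$ have smaller mass.

## V. Stability and absence of trapped circles

### A. Evolution without symmetry

Let $\Sigma_t$, $t\ge0$, be admissible discs in a solution of the Einstein–Euler equations. We assume that their boundaries lie in the same BTZ exterior and that $U$ is continuous in $t$. Both $M$ and $B$ are then constant. Suppose that

$$B<B_m,\qquad M<M_+(B),\qquad U(0)<U_+(B). \tag{22}$$

These conditions hold for all small perturbations of a dilute star, and also for large data below the barrier. By the previous section they hold automatically if $M\le0$.

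We argue as in the potential well method of Payne and Sattinger [20]. By Theorem 1, $U(t)$ can never equal $U_+$, so it stays below that value. The shape of $\Phi$ gives a constant $c>0$ such that $\Phi(B,U)-M_-\ge c\,(U-U_-)^2$ on $[B,U_+]$. Hence $(U-U_-)^2\le(M-M_-)/c$.

Now use (19) with the constants $\lambda,\nu$ of the dilute star. Since $\nu=1-U_-$, the expression (20) reduces to $M_--(U-U_-)^2$. Together with (15) and (21), this gives the following estimate.

> **Theorem 3.** Under (22), $U(t)<U_+(B)$ for all $t$. Every simple closed curve in $\Sigma_t$ has total geodesic curvature greater than $2\pi/(1+p_+)$. Moreover,
> $$\begin{aligned}(U-U_-)^2+\mathcal D&+\int_{\Sigma_t}\hat N\Big[-2\det k+(\rho+p)(W^2-1)+\frac n\mu(\mu W-\hat\mu)^2\Big]d\mathcal A\\&+2\int_{n=0}\hat NP(\hat\mu)\,d\mathcal A\ \le\ C\,\big(M-M_-(B)\big).\end{aligned}$$
> Here $\hat N$ and $\hat\mu$ are the lapse and chemical potential of the dilute star, evaluated at $\hat a$. The constant $C$ depends only on $B$ and the equation of state.

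The excess mass thus controls, for all time, the kinetic energy and the deviation from the equilibrium profile. On maximal slices it controls $\int|k|^2d\mathcal A$. Through (17) it also controls the isoperimetric deficits of the level sets of $\hat a$.

### B. Circular symmetry with arbitrary slices

In circular symmetry the condition $\det k\le0$ can be dropped. We allow rotation and take the metric to be $C^1$ and piecewise $C^2$. Let the spacetime be foliated by invariant spacelike discs $\Sigma_t$, $t\ge0$, with a regular centre and with boundaries in the BTZ exterior.

Let $h$ be the metric on the space of orbits and $J$ the local angular momentum. The Einstein equations contain (see [7] for an equivalent form)

$$\nabla_A\nabla_Br-h_{AB}\Box r=-r\Big[T_{AB}+\Big(1-\frac{J^2}{4r^4}\Big)h_{AB}\Big]. \tag{23}$$

Call a slice *untrapped* if $\nabla r$ is spacelike everywhere on it. On such a slice put $G=|\nabla r|$. Let $\xi$ be the future unit vector orthogonal to $\nabla r$ and to the orbits, and put $\cosh\beta=-\eta\cdot\xi$. With $l$ the radial proper distance, we have $dr/dl=G\cosh\beta$.

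The left side of (23), contracted with $\eta^A\xi^B$, equals $dG/dl$. In the variable $a$ defined by $da=r\,dr/G$, we therefore recover (1), with

$$\tilde\sigma=\frac{T(\eta,\xi)}{\cosh\beta}+\frac{J^2}{4r^4}$$

in place of $\sigma$. The baryon number is $\int\tilde D\,da$, where $\tilde D=D/\cosh\beta$.

By (14), $\tilde\sigma-\mu'\tilde D+P(\mu')\ge0$ for every $\mu'\ge0$. By (2), the identity (19) holds with $\mathcal D=0$. Writing $\tilde U=\int\tilde\sigma\,da=1+a_b-G(a_b)$, we obtain on every untrapped slice

$$M\ge\Phi(B,\tilde U),\qquad G\ge1-\tilde U. \tag{24}$$

Assume $B<B_m$ and $M<M_+(B)$. The set of times at which $\Sigma_t$ is untrapped with $\tilde U<U_+$ is open. It is also closed. At a limit time the second inequality in (24) gives $G\ge1-U_+>0$, so the slice is untrapped, and the first inequality excludes $\tilde U=U_+$.

> **Theorem 4.** In circular symmetry, suppose that $B<B_m$, that $M<M_+(B)$, and that $\Sigma_0$ is untrapped with $\tilde U<U_+(B)$. Then
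> $$|\nabla r|>\frac1{1+p_+}$$
> on every slice. In particular, no trapped or marginally trapped symmetry circle ever forms.

The inequalities in Theorems 1–4 persist if the fluid is heated, for example by shocks. It suffices that the pressure $P_S(\mu)$ at each fixed specific entropy $S$ be convex in $\mu^2$ and satisfy $0\le P_S\le P$. Then (13) still holds, with $P_S(\mu)$ in place of $P(\mu)$, and the rest of the argument is unchanged.

## VI. The exact solution for $\rho(r)=\rho_0(1-r^2/R^2)$

We restore the units of [4] and write $R$ for the radius of the star. The solution found there has

$$M=\frac{\pi R^2\rho_0}{2}-1.$$

Consider parameter values for which $N$ and $G$ are positive and the resulting equation of state is causal. Continue that equation of state by $dp/d\rho=1$ above $\rho_0$. The assumptions of Sec. II then hold.

Criterion (9) becomes $(\pi\ell^2\rho_0-1)M<1$. Substituting $\pi\rho_0=2(M+1)/R^2$ reduces it to $M<R^2/2\ell^2$. There are thus three cases.

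* For $M\le0$, the star is the unique state of least mass for its baryon number.
* For $0<M<R^2/2\ell^2$, it is the strict minimum within its well, but not an absolute minimum.
* For $M\ge R^2/2\ell^2$, it is not a local minimum.

Theorems 3 and 4 apply to perturbations in the first two cases. For $M>0$, the star is therefore energetically stable exactly when its radius exceeds $\sqrt2$ times the horizon radius $\ell\sqrt M$.

## VII. Conclusions

The static stars of [3,4,6] were obtained as solutions of an ordinary differential equation. We have characterized them among all admissible fluid configurations, through the single sharp inequality $M\ge\Phi(B,U)$. Stars at or below the black hole threshold $M=0$ are absolute ground states. The dilute stars above that threshold are metastable, and the compact star of equal baryon number is the mountain pass separating them from configurations with a throat. This agrees with the numerical observation, made for a linear equation of state, that stars on the compact branch act as critical solutions in collapse [8].

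Theorems 3 and 4 are a priori estimates, and hold for as long as the solution and the foliation exist. We have not shown that the compact stars actually collapse, nor that the barrier is crossed dynamically whenever $M>M_+$. Without symmetry, Theorem 3 excludes throats but not general trapped curves. It remains open to remove the condition $\det k\le0$ in that setting, and to find an inequality involving $J$ that is saturated by the rotating stars of [5,6].
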